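\documentclass[aps,prb,twocolumn,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cs}{C_L^{(\uparrow\uparrow)}}
\newcommand{\Cd}{C_L^{(\uparrow\downarrow)}}
\newcommand{\Glong}{\Gamma_{\rm long}}

\begin{document}

\title{Essential singularity of the two-dimensional random-bond antiferromagnetic Ising model in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using rigorous methods we study the ground state of the square-lattice Ising antiferromagnet with uniformly distributed couplings $(J_0\le J\le J_0+1)$ in a homogeneous field, $h$. For $J_0=1$ simulations have indicated a mixed-order transition at $h\approx5.1$, with $1/\nu\approx0.5$ and $\eta\approx0.7$. We prove that the critical field is exactly $h_c=4J_0$, where the order parameter jumps from one to zero. Above it the correlation length, defined as the scale on which the N\'eel order breaks up, has an essential singularity: $\ln\xi$ is bounded above and below by constant multiples of $(h-h_c)^{-4}$. In a periodic system of linear size $L$ the correlations collapse at a distance of order $(\ln L)^{-1/4}$ from $h_c$.
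\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In two dimensions quenched disorder may act on length scales which no simulation can reach. The standard example is the random-field Ising model (RFIM). By the Imry--Ma argument~\cite{imry}, made rigorous by Aizenman and Wehr~\cite{aw}, its ground state has no long-range order, and for Gaussian fields the correlations decay exponentially~\cite{dingxia,ahp}. If the strength $\epsilon$ of the field is small, samples nevertheless look ordered up to a very large breakup length~\cite{binder,seppala}. Ding and Wirth~\cite{dingwirth} proved that the logarithm of this length is of order $\epsilon^{-4/3}$. The exponent is related to the matching theorem of Leighton and Shor~\cite{leighton,talagrand}, see also Ref.~\cite{otto}.

Disordered antiferromagnets in a homogeneous field are expected to behave like the RFIM~\cite{fishman,cardy}, but much less has been proved about them. For general planar systems with Gaussian disorder, Dario, Harel and Peled~\cite{dhp} bounded the boundary effect on spatial averages by $(\ln\ln L)^{-1/4}$. Recently Ayuso Ventura \emph{et al.}~\cite{hardcore} adapted the Aizenman--Wehr argument to the hard-core gas with random activities and showed that its Gibbs state is unique. For the random-bond antiferromagnet in a field (RAFF) our reference point is the numerical work of Angl\`es d'Auriac and Igl\'oi~\cite{source}. From exact ground states with couplings uniform in $[1,2]$ they inferred that the square lattice has a mixed-order transition at $h\approx5.102$, in a new universality class with $1/\nu\approx0.5$ and $\eta\approx0.7$.

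Here we determine the location and the singularity of this transition. It takes place at $h_c=4J_0$, where $J_0$ is the smallest coupling, and the correlation length grows faster than any power. The mechanism is simple. For $h=h_c+\delta$ a fraction of order $\delta^4$ of the spins is polarised by the field, each with an energy gain of order $\delta$. Their random excess on one sub-lattice acts as a random field of strength $\epsilon\sim\delta^3$, which suggests $\ln\xi\sim\delta^{-4}$. This is not a consequence of the theorem for the RFIM. The Hamiltonian contains no random field, the bond disorder is not weak, and the energy of a domain wall has no positive lower bound per bond. Both bounds on $\xi$ therefore need a proof.

The model and its elementary properties are described in Sec.~\ref{sec:model}. The results are stated and proved in Sec.~\ref{sec:results} and compared with the simulations in Sec.~\ref{sec:disc}. A probability estimate is left to the Appendix.

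\section{The model}
\label{sec:model}

We consider antiferromagnetically coupled spins $S_x=\pm1$ on the square lattice in a field $h\ge0$. Let $(-1)^x$ be $+1$ on even and $-1$ on odd sites. In the gauge-transformed variables $\sigma_x=(-1)^xS_x$ the Hamiltonian is
\be
{\cal H}_{\rm RAFF}=-\sum_{\langle x,y\rangle}J_{xy}\sigma_x\sigma_y-h\sum_x(-1)^x\sigma_x\;,
\ee
and the N\'eel states are $\sigma\equiv\pm1$. The couplings are independent and uniformly distributed. Taking the width of the distribution as the unit of energy, we write
\be
J_e=J_0+U_e\;,\quad 0\le U_e\le1\;,\quad \delta=h-4J_0\;,
\ee
with $J_0\ge0$. Reference~\cite{source} has $J_0=1$. The ensemble is invariant under any lattice symmetry which exchanges the sub-lattices, combined with $\sigma\to-\sigma$.

The disorder average is denoted by $\E$. The letters $C,c,\delta_0$ stand for positive constants which depend at most on $J_0$ and may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

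A bond $e=xy$ is \emph{broken} if $\sigma_x\ne\sigma_y$, and $\Gamma(\sigma)$ is the set of broken bonds. Sharing the field term of each site among its four bonds gives ${\cal H}_{\rm RAFF}=2H-\sum_eJ_e$, where
\be
H(\sigma)=\sum_{e\in\Gamma(\sigma)}w_e\;,\quad
w_e=\begin{cases}U_e-\delta/4,&S_x=S_y=1,\\ J_e+h/4,&S_x=S_y=-1.\end{cases}
\label{H}
\ee
In particular $H(\sigma)\ge W(\Gamma(\sigma))$, with
\be
W(F)=\sum_{e\in F}(U_e-\delta/4)\;.
\ee
The two values of $w_e$ add up to $2J_e\ge0$. Hence, bond by bond,
\be
H(\sigma\wedge\sigma')+H(\sigma\vee\sigma')\le H(\sigma)+H(\sigma')\;,
\label{submod}
\ee
where $\wedge$ and $\vee$ are the site-wise minimum and maximum.

For a finite set $\Lambda$, let $\sigma^\pm_\Lambda$ be the ground state with all spins outside $\Lambda$ fixed to $\sigma=\pm1$, and let $E^\pm(\Lambda)\le0$ be its energy. With probability one, configurations with different sets of broken bonds have different energies. Thus $\sigma_\Lambda^\pm$ is unique, and the ground state of a torus is unique up to a possible global reversal. It is a standard consequence of Eq.~(\ref{submod}) that any ground state $\sigma$ of a larger system satisfies
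\be
\sigma^-_\Lambda\le\sigma\le\sigma^+_\Lambda\quad\text{on }\Lambda\;.
\label{sandwich}
\ee
Hence the disagreement set $D(\Lambda)=\{x\in\Lambda:\sigma^+_{\Lambda,x}\ne\sigma^-_{\Lambda,x}\}$ loses sites of $\Lambda$, and gains none, when $\Lambda$ is enlarged.

We call a site \emph{weak} if
\be
g_x=\max\Big(0,\,\delta-\sum_{e\ni x}U_e\Big)
\ee
is positive. The field then exceeds the sum of the four couplings, so a free weak spin has $S_x=1$ in every ground state. These are the sites of the one spin-flip approximation of Ref.~\cite{source}. For $0<\delta\le1$ they have density $\delta^4/24$, and $\E g_x=\delta^5/120$, $\E g_x^2=\delta^6/360$.

On the dual lattice $\Gamma(\sigma)$ is \emph{closed}, i.e.\ all its degrees are even. A finite closed set is a union of bond-disjoint self-avoiding loops of lengths $4,6,\dots$, and at most $3^n$ loops of length $n$ contain a given bond. For a finite set $F$ of bonds and $0<a\le1/6$ it follows that
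\be
\sum_{\Gamma\subset F\ {\rm closed}}a^{|\Gamma|}\le\prod_{{\rm loops}\ \gamma\subset F}\big(1+a^{|\gamma|}\big)\le e^{Ca^4|F|}\;.
\label{loops}
\ee
If only loops of length at least six are allowed, $a^4$ is replaced by $a^6$. We use this together with
\be
\E e^{-\lambda W(F)}\le\big(e^{\lambda\delta/4}/\lambda\big)^{|F|}\;,\quad\lambda>0\;.
\label{laplace}
\ee
For $\delta>0$ and $\lambda=1/\delta$ the right side is at most $(2\delta)^{|F|}$, which therefore also bounds $\Prob(W(F)\le0)$.

\section{Results at zero temperature}
\label{sec:results}

We study the observables of Ref.~\cite{source}. On an $L\times L$ torus, with $L\ge4$ even, $\Cs$ and $\Cd$ are the ground-state averages $\E\sigma_x\sigma_y$ for $y-x=(L/2,L/2)$ and $(L/2-1,L/2)$, respectively. We also use the influence of the boundary of the box $\Lambda_r=[-r,r]^2$ on its centre,
\be
\theta(r)=\Prob\big(0\in D(\Lambda_r)\big)\;,
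\ee
which decreases with $r$. For $\delta\le0$ all $w_e$ are positive, so that $\Cs=\Cd=\theta(r)=1$. The remaining fields are covered by the following statement.

\medskip
\noindent\textbf{Theorem.} \emph{(A) If $0<\delta\le\delta_0$ and $\ln L,\,\ln r\le c\delta^{-4}$, then}
\be
\Cs,\ \Cd\ge1-C\delta^4\;,\quad\theta(r)\ge1-C\delta^2\;.
\ee
\emph{(B) If $0<\delta\le\delta_0$ and $r\ge2$, then}
\be
\theta(r)\le C\big[(\delta^4\ln r)^{-3/8}+\delta^{1/12}\big]\;.
\ee
\emph{(C) For every $\delta>0$ we have $\theta(r)\to0$ as $r\to\infty$, and the infinite lattice has a unique ground state with probability one. Its magnetisation $m(h)=\E S_x$ is positive and continuous in $h$, with $m\asymp\delta^4$ for $\delta\le\delta_0$. As $L\to\infty$,}
\be
\Cs\to m^2\;,\quad\Cd\to-m^2\;,
\label{limits}
\ee
\emph{uniformly on compact intervals of $h>4J_0$.}
\medskip

Thus the order parameter $\lim_{r\to\infty}\theta(r)$ jumps from one to zero at $h_c=4J_0$. Following Ref.~\cite{dingwirth}, we fix $0<p<1$ and define the correlation length by $\xi=\min\{r:\theta(r)\le p\}$. Parts (A) and (B) give our main result: for $h-h_c>0$ small enough, depending on $p$,
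\be
\frac{c}{(h-h_c)^4}\le\ln\xi\le\frac{Cp^{-8/3}}{(h-h_c)^4}\;.
\label{xi}
\ee
Similarly, let $h_L=\inf\{h:\Cd(h)\le1/2\}$ be the finite-size transition field. Parts (A) and (B), with Eq.~(\ref{compare}) below, give for large $L$
\be
h_L-h_c\asymp(\ln L)^{-1/4}\;.
\label{hL}
\ee

\subsection{Periodic and fixed boundary conditions}

Put $r=\lfloor L/4\rfloor-1$. Let $\chi_x=(-1)^x(\sigma_x^++\sigma_x^-)/2$, where the two ground states are taken in the box $x+\Lambda_r$. The law of $\chi_x$ does not depend on $x$. It vanishes with probability $\theta(r)$, and otherwise it equals the spin $S_x$ of the torus, by Eq.~(\ref{sandwich}). For the two separations considered, $\chi_x$ and $\chi_y$ depend on disjoint sets of bonds. With $m_r=\E\chi_x$ we obtain
\be
|\Cs-m_r^2|\le2\theta(r)\;,\quad|\Cd+m_r^2|\le2\theta(r)\;.
\label{compare}
\ee
The event $\chi_x=\chi_y\ne0$ has probability at least $(1-\theta(r))^2/2$, and on different sub-lattices it forces $\sigma_x\sigma_y=-1$. Hence $\Cd\le1-(1-\theta(r))^2$. The bound on $\theta$ in (A) therefore follows from the bound on $\Cd$, after reducing $c$.

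\subsection{Order below the correlation length}
\label{sec:order}

We now prove (A) on the torus. The idea is to sum the gains of all small droplets into block variables, which play the role of the random field. Throughout, $\delta>0$ is small and $R$ is the smallest even integer with $R\ge\delta^{-4}$.

\emph{Droplets.} Let $\partial K$ be the set of bonds with one end in $K$. Summing over the connected subsets $K$ of a box of side at most $10R$, we have
\be
\sum_{K\ni x}(2\delta)^{|\partial K|}\le C\delta^4\;,\quad
\sum_{K\ni x,\,|K|\ge2}(2\delta)^{|\partial K|}\le C\delta^6\;.
\label{droplets}
\ee
Indeed, $\partial K$ consists of a loop $\gamma$ around $K$ and a closed set inside $\gamma$. There are at most $CR|\gamma|$ bonds inside $\gamma$. By Eq.~(\ref{loops}) the sum at fixed $\gamma$ is at most $(2\delta)^{|\gamma|}e^{C\delta^4R|\gamma|}\le(C\delta)^{|\gamma|}$. At most $n3^n$ loops of length $n$ surround $x$, and $n\ge6$ if $|K|\ge2$.

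Let $\varepsilon^+(K)$ be the energy of the configuration which is $-1$ on $K$ and $+1$ elsewhere. We call $K$ \emph{stable} if $\varepsilon^+(K)\le\varepsilon^+(K')$ for all $K'\subset K$. In this case $W(\partial K)\le\varepsilon^+(K)\le0$. For a ground state $\sigma$ and a set $K$ of free sites, smaller than the whole torus, two facts hold with probability one.

(S1) If $K$ is a connected component of $\{\sigma=-1\}$, then it is stable.

(S2) If $K$ is stable, then $\sigma=-1$ on $K$.

For (S1), replacing $K$ by $K'\subset K$ changes the energy by $\varepsilon^+(K')-\varepsilon^+(K)$. For (S2), Eq.~(\ref{submod}) shows that setting $\sigma=-1$ on $K$ changes the energy by at most $\varepsilon^+(K)-\varepsilon^+(K\cap\{\sigma=-1\})$. This is negative unless $\sigma=-1$ on $K$ already. The same statements hold with all signs reversed, for the corresponding energy $\varepsilon^-(K)$.

Given a cut-off $R'\le L$, decompose $\Gamma(\sigma)$ into loops and call a loop \emph{short} if its length is less than $R'$. Let $\Glong$ be the union of the other loops. Put $\rho_x=\pm1$ according as $x$ is surrounded by an even or an odd number of short loops. Then
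\be
\sigma=\varphi\rho\;,\quad\Gamma(\varphi)=\Glong\;.
\label{split}
\ee
A component of $\{\rho=-1\}$ cannot cross a short loop. It therefore lies inside one and has diameter less than $R'/2$.

\emph{Small systems.} If $L<10R$ we take $R'=L$. A ground state has $W(\Gamma)\le0$. By Eqs.~(\ref{loops}) and (\ref{laplace}) it has a long loop with probability at most
\be
2L^2\sum_{n\ge L}(6\delta)^ne^{C\delta^4L^2}\le L^2(C\delta)^L\le C\delta^4\;.
\ee
Otherwise $\sigma=\pm\rho$. By (S1), $\sigma_x\ne\sigma_y$ then requires $x$ or $y$ to lie in a connected set $K$ of diameter less than $L/2$ with $W(\partial K)\le0$. By Eq.~(\ref{droplets}) this has probability at most $C\delta^4$.

\emph{Large systems.} For $L\ge10R$ we take $R'=R$. Divide the torus by a square grid of cuts into blocks $B$ with even side lengths between $R$ and $2R$. Let $B^*$ be the box of sites within distance $3R$ of $B$, in the maximum norm. Let $M_B^\pm$ be the set on which $\sigma^\pm_{B^*}=\mp1$, and define
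\be
z_B^\pm=-\sum_K\frac{|K\cap B|}{|K|}\,\varepsilon^\pm(K)\;,\quad q_B=z_B^--z_B^+\;,
\label{charges}
\ee
where $K$ runs over the components of $M_B^\pm$. Let $G_B$ be the maximum of $-W(\Gamma)$ over closed sets of bonds touching $B^*$. Then $0\le z_B^\pm\le G_B$.

We call a sample \emph{regular} if it has the following properties.

(R1) Every loop with $|\gamma|\ge R$ has $W(\gamma)\ge|\gamma|/100$.

(R2) Every block has $G_B\le C_1\delta R$.

(R3) Every set $\A$ of at most half of the blocks has $|\sum_{B\in\A}q_B|\le c_1R|\partial\A|$, where $\partial\A$ is its edge boundary in the torus of blocks.

Here $C_1$ is an absolute constant. We show in the Appendix that for any $c_1>0$ there are $c,\delta_0$ such that a sample is regular with probability at least $1-\delta^4$, provided that $\delta\le\delta_0$ and $\ln L\le c\delta^{-4}$.

Consider a regular sample. A long loop in $\sigma^\pm_{B^*}$ would make its energy at least $R/100-C_1\delta R>0$, which is impossible. So all components of $M_B^\pm$ have diameter less than $R/2$.

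Let ${\cal K}^+$ consist of the components of $M_B^+$ which meet $B$, for all $B$. If two members of ${\cal K}^+$ overlap or are adjacent, each lies in the box $B^*$ of the other, and they coincide by (S1) and (S2). For the same reason a member which meets a block $B$ is a component of $M_B^+$. The configuration which is $-1$ exactly on the members of ${\cal K}^+$ thus has energy $-\sum_Bz_B^+$. Arguing in the same way for the other sign, we find for the ground state $\sigma$ of the torus
\be
H(\sigma)\le-\sum_Bz_B^\pm\;.
\label{upper}
\ee

For a lower bound we use Eq.~(\ref{split}). Let $\A_0$ be the set of blocks for which a bond of $\Glong$ touches $B^*$. Since long loops have length at least $R$,
\be
|\A_0|\le C|\Glong|/R\;.
\label{A0}
\ee
For the other blocks $\varphi$ is constant on $B^*$, and we put them in $\A_+$ or $\A_-$ according to its sign. No block of $\A_+$ is adjacent to one of $\A_-$, so $|\partial\A_\pm|\le4|\A_0|$.

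The short loops make up the disjoint boundaries of the components $K$ of $\{\rho=-1\}$. We share the energy of $\partial K$ among the blocks in the proportions $|K\cap B|/|K|$. If $B\in\A_+$, the sets $K$ meeting $B$ are components of $\{\sigma=-1\}$. By (S1) and (S2) they lie in $M_B^+$, while $M_B^+\subset\{\sigma=-1\}$. They are therefore exactly the components of $M_B^+$ which meet $B$, and $B$ receives $-z_B^+$. Likewise a block of $\A_-$ receives $-z_B^-$, and a block of $\A_0$ receives at least $-G_B$. With (R1) and (R2),
\be
H(\sigma)\ge\frac{|\Glong|}{100}-\sum_{\A_+}z_B^+-\sum_{\A_-}z_B^--C_1\delta R|\A_0|\;.
\label{lower}
\ee
Suppose that $|\A_-|\le|\A_+|$, the other case being symmetric. Combining Eqs.~(\ref{upper}) and (\ref{lower}), and then (R3) and Eq.~(\ref{A0}), we get
\be
\frac{|\Glong|}{100}\le\sum_{\A_-}q_B+C_1\delta R|\A_0|\le C(c_1+\delta)|\Glong|\;.
\ee
For small $c_1$ and $\delta$ this forces $\Glong=\emptyset$. Then $\sigma_x\ne\sigma_y$ only if $x$ or $y$ belongs to $M_B^+\cup M_B^-$ for its own block. By Eq.~(\ref{droplets}) this has probability at most $C\delta^4$, which proves (A).

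\subsection{Recursion for the interface energy}
\label{sec:lens}

Parts (B) and (C) rest on a bound for the energy difference
\be
\Delta=E^+(\Omega)-E^-(\Omega)
\ee
in a suitably chosen domain. As in Refs.~\cite{aw,ap}, the fluctuations of $\Delta$ are compared with a boundary energy. The multi-scale deformation of a curve by flat triangles goes back to Refs.~\cite{leighton,dingwirth}, and monotonicity in the domain is also used in Ref.~\cite{dingwirth}. We arrange these ideas as a recursion on deterministic domains, which needs no assumption of Gaussian disorder.

For even $b$ we divide $\Z^2$ into a grid of $b\times b$ \emph{cells}. We put $\bar w=J_0+1+h/4$, so that $|w_e|\le\bar w$.

\medskip
\noindent\textbf{Lemma.} \emph{Let $b\ge2$ be even and let $N\ge1$ be a perfect square. There are a set $\Omega$ of diameter at most $CbN^{3/2}2^N$, a non-empty union of cells $T\subset\Omega$ with $|\Omega|\le C|T|$, and a random variable $Z$ not depending on the bonds with both ends in $T$, such that}
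\be
\E|\Delta+Z|\le C\bar wN^{-3/4}|T|^{1/2}\;.
\label{lemma}
\ee

\emph{Proof.} A \emph{lens} is given by two functions $f_-\le f_+$ on the columns $0\le i\le\ell$, which agree at both ends. A site $(i,j)$ is \emph{below} the lens if $j\le f_-(i)$, \emph{above} it if $j>f_+(i)$, and belongs to it otherwise. We count the energy of the horizontal bonds between these columns and of the vertical bonds in the columns $i<\ell$. Let $E^{+-}$ be the minimal energy with $\sigma=+1$ below and $\sigma=-1$ above, and put
\be
u=E^{+-}-E^+,\quad v=E^{+-}-E^-,\quad\tau=\frac{u+v}2\;.
\ee
These quantities are additive when two lenses are joined end to end.

If $\Omega'\subset\Omega$ are lenses with the same $f_+$, then $u(\Omega)\le u(\Omega')$. To see this, let $\sigma$ attain $E^{+-}(\Omega')$ and let $\sigma'=\sigma^+_\Omega$. Then $\sigma\wedge\sigma'$ is admissible for $E^{+-}(\Omega)$ and $\sigma\vee\sigma'$ for $E^+(\Omega')$, and Eq.~(\ref{submod}) gives the claim. In the same way $v(\Omega)\le v(\Omega')$ if the lenses have the same $f_-$.

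Set $\alpha=N^{-1/2}$ and $\ell_k=64\,bN2^k$. Let $d_k(i)$ be the distance from $i$ to $\ell_k\Z$, and let $t_k=d_1+\dots+d_k$, with $t_0=0$. For a slope $s\in\alpha\Z$ and $1\le k\le N$ we define three lenses on $0\le i\le\ell_k$:
\begin{align}
\Omega_k(s):\quad f_\pm&=si\pm\alpha t_k\;,\nonumber\\
\Omega^\uparrow:\quad f_\pm&=si+\alpha d_k\pm\alpha t_{k-1}\;,\\
\Omega^\downarrow:\quad f_\pm&=si-\alpha d_k\pm\alpha t_{k-1}\;.\nonumber
\end{align}
The first line also defines $\Omega_0(s)$. Both $\Omega^\uparrow$ and $\Omega^\downarrow$ are contained in $\Omega_k(s)$, and they share its upper and its lower boundary, respectively. Each consists of a copy of $\Omega_{k-1}(s+\alpha)$ and a copy of $\Omega_{k-1}(s-\alpha)$, translated by even vectors and joined end to end.

For $\Omega_k(s)$ we have $\tau=u+\Delta/2=v-\Delta/2$. Writing $u^\uparrow=u(\Omega^\uparrow)$, $v^\downarrow=v(\Omega^\downarrow)$ and $Z=u^\uparrow-v^\downarrow$, we obtain
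\begin{align}
\tau&\le\min\big(u^\uparrow+\Delta/2,\ v^\downarrow-\Delta/2\big)\nonumber\\
&=\tfrac12(u^\uparrow+v^\downarrow)-\tfrac12|\Delta+Z|\;.
\end{align}
Let $\tau_k(s)=\E\tau/\ell_k$ and $y_k(s)=\E|\Delta+Z|/\ell_k$. Averaging gives the recursion
\be
\tau_k(s)\le\frac{\tau_{k-1}(s+\alpha)+\tau_{k-1}(s-\alpha)}2-\frac{y_k(s)}2\;.
\label{recursion}
\ee

The lens $\Omega_0(s)$ has no sites, and counting its broken bonds gives $\tau_0(s)\le\bar w(1+|s|)$. At the last level, the increments of $d_1,\dots,d_N$ are orthogonal sequences of signs, so the total variation of $\alpha t_N$ is at most $\alpha\sqrt N\ell_N=\ell_N$. Hence at most $3\ell_N$ bonds join the region above $\Omega_N(0)$ to the rest, and likewise for the region below. Reversing the spins in one of these regions shows that $E^\pm\le E^{+-}+3\bar w\ell_N$, i.e.\ $\tau_N(0)\ge-3\bar w$.

We iterate Eq.~(\ref{recursion}) along a random walk $s_N=0$, $s_{k-1}=s_k\pm\alpha$. The mean of $|s_0|$ is at most $\alpha\sqrt N=1$, so the mean of $\sum_{k=1}^Ny_k(s_k)$ is at most $10\bar w$. There are thus $k\ge1$ and $|s|\le\sqrt N$ with
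\be
y_k(s)\le10\bar w/N\;.
\label{pigeon}
\ee
We take $\Omega=\Omega_k(s)$. It has the required diameter, and $|\Omega|\le3\alpha\ell_k^2$ because $t_k\le\ell_k$.

Let $T$ be the union of the cells whose sites are all below $\Omega^\uparrow$ and above $\Omega^\downarrow$. Bonds within $T$ are never broken in the problems defining $u^\uparrow$ and $v^\downarrow$, so $Z$ does not depend on them. For $|i-\ell_k/2|\le\ell_k/32$ we have $d_k\ge15\ell_k/32$ and
\be
t_{k-1}\le\sum_{n\ge1}\min\big(\ell_k/32,\,2^{-n-1}\ell_k\big)=5\ell_k/32\;.
\ee
In these columns all sites with $|j-si|\le\alpha\ell_k/4$ lie between $\Omega^\downarrow$ and $\Omega^\uparrow$. Since $b\le\ell_k/64$ and $b(1+|s|)\le\alpha\ell_k/8$, the set $T$ covers the concentric parallelogram of half this size. Thus $|T|\ge c\alpha\ell_k^2$, or $\ell_k\le CN^{1/4}|T|^{1/2}$, and Eq.~(\ref{pigeon}) gives Eq.~(\ref{lemma}). \hfill$\square$

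\medskip
We apply the lemma as follows. Let ${\cal G}$ be a $\sigma$-field which determines $Z$, and put $\tilde\Delta=\Delta-\E[\Delta|{\cal G}]$, so that $\|\tilde\Delta\|_1\le2\E|\Delta+Z|$. If $\Xi$ is a random variable with $\E[\Xi|{\cal G}]=0$, H\"older's inequality gives
\begin{align}
(\E\Delta\Xi)^2&\le\|\tilde\Delta\|_{4/3}^2\|\Xi\|_4^2\le\|\tilde\Delta\|_1\|\tilde\Delta\|_2\|\Xi\|_4^2\nonumber\\
&\le C\bar wN^{-3/4}|T|^{1/2}\|\tilde\Delta\|_2\|\Xi\|_4^2\;.
\label{holder}
\end{align}
We also need that $\Delta$ is Lipschitz in each coupling, with
\be
\partial\Delta/\partial U_e={\bf1}[e\in\Gamma(\sigma^+_\Omega)]-{\bf1}[e\in\Gamma(\sigma^-_\Omega)]
\label{derivative}
\ee
almost everywhere.

\subsection{Loss of order above the correlation length}

To prove (B) we may assume that $\delta^4\ln r\ge1$. Let $b$ be the smallest even integer with $b\ge\delta^{-25/12}$. We can then choose $N\ge c\ln r$ such that the set $\Omega$ of the lemma has diameter at most $r$. Every site of $\Omega$ belongs to $D=D(\Omega)$ with probability at least $\theta(r)$.

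\emph{The test variable.} Consider the even sites $x\in T$ whose four neighbours lie in the same cell as $x$. Their bonds form disjoint sets. We call such a site \emph{marked} if all four of its bonds have $U_e<\delta/4$. With $x'=x+(1,0)$, define
\be
\psi_x={\bf1}[x\ {\rm marked}]\,\min\big(U_{xx'},\,\delta/4-U_{xx'}\big)\;,
\ee
and put $\zeta_x=\partial\psi_x/\partial U_{xx'}\in\{0,\pm1\}$ and $\Xi=\sum_x\zeta_x$.

A marked site is weak, so it has $\sigma_x=+1$ for both boundary conditions. Equation~(\ref{derivative}) then reads $\partial\Delta/\partial U_{xx'}=-{\bf1}[x'\in D]$, and an integration by parts gives
\be
\E\Delta\Xi=\sum_x\E\big(\psi_x{\bf1}[x'\in D]\big)\;.
\label{response}
\ee

Let ${\cal G}$ specify the set of marked sites, the values $U_{xx'}$ modulo $\delta/8$ for marked $x$, and all other couplings. It determines $Z$. Given ${\cal G}$, the $\zeta_x$ at marked sites are independent fair signs, and reversing one of them changes $\Delta$ by at most $\delta/8$. A site is marked with probability $(\delta/4)^4$, and $\delta^4|T|\ge1$. The Efron--Stein inequality~\cite{blm} and the fourth moment of a sum of independent variables give
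\be
\|\tilde\Delta\|_2^2\le C\delta^6|T|\;,\quad\|\Xi\|_4^2\le C\delta^4|T|\;.
\label{moments}
\ee

\emph{Domain walls are rarer than marked sites.} To bound Eq.~(\ref{response}) from below we must exclude that $D$ avoids the marked sites. Decompose $\Gamma(\sigma^\pm_\Omega)$ into loops and let $\Gamma_6^\pm$ be the union of those of length at least six. A loop of length four around a site $y$ has $W\ge-g_y$. Since $W(\Gamma(\sigma_\Omega^\pm))\le0$, we get
\be
\E W(\Gamma_6^\pm)\le C\delta^5|\Omega|\;.
\ee
Now take $\lambda=\delta^{-3/4}$ in Eq.~(\ref{laplace}) and $a=4\delta^{3/4}$ in Eq.~(\ref{loops}). By Jensen's inequality,
\begin{align}
\E\big(|\Gamma_6^\pm|-\lambda W(\Gamma_6^\pm)\big)&\le\ln\sum_\Gamma\E e^{|\Gamma|-\lambda W(\Gamma)}\nonumber\\
&\le C\delta^{9/2}|\Omega|\;,
\end{align}
where $\Gamma$ runs over the unions of loops of length at least six among the bonds touching $\Omega$. It follows that $\E|\Gamma_6^\pm|\le C\delta^{17/4}|T|$.

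Call a cell of $T$ \emph{clean} if none of its bonds belongs to $\Gamma_6^+\cup\Gamma_6^-$. The expected fraction of cells which are not clean is at most $C\delta^{17/4}b^2\le C\delta^{1/12}$.

A free site with four broken bonds is weak, since otherwise reversing it would lower the energy. Reversing all sites surrounded by the loops of length four leaves only $\Gamma_6^\pm$ broken. In a clean cell each of $\sigma_\Omega^\pm$ is therefore constant on the sites which are not weak.

Fix a site $x_Q$ in each cell $Q$ and let $\Psi_Q=\sum_{x\in Q}\psi_x$. Weak sites are not in $D$, so
\begin{align}
\sum_{x\in Q}\psi_x{\bf1}[x'\in D]\ge{}&\Psi_Q{\bf1}[x_Q\in D,\ Q\ {\rm clean}]\nonumber\\
&-\sum_{x\in Q}\psi_x{\bf1}[x'\ {\rm weak}]\;.
\end{align}
The mean of $\Psi_Q$ is of order $\delta^5b^2$. Its standard deviation is at most $C\delta^3b\le C\delta^{1/12}\E\Psi_Q$. The last sum has mean at most $C\delta^3\E\Psi_Q$, because the three other bonds of $x'$ must have $U_e<\delta$. Averaging and summing over the cells, we find
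\be
\E\Delta\Xi\ge c\delta^5|T|\big(\theta(r)-C\delta^{1/12}\big)\;.
\ee
If the bracket is negative, (B) holds. Otherwise Eqs.~(\ref{holder}) and (\ref{moments}) give
\be
\big(\theta(r)-C\delta^{1/12}\big)^2\le C\delta^{-3}N^{-3/4}\le C(\delta^4\ln r)^{-3/4}\;,
\ee
which is again (B).

\subsection{The disordered phase}

Finally we prove (C), for an arbitrary fixed $\delta>0$. By Eq.~(\ref{sandwich}) the limits $\sigma^\pm$ of $\sigma^\pm_{\Lambda_r}$ exist. Fix a bond $e$ and a finite set $F\ni e$ of bonds. Let $\psi$ be a smooth function of $(U_f)_{f\in F}$ with compact support in the open unit cube. We claim that
\be
\kappa=\E\Big(\psi\,\big({\bf1}[e\in\Gamma(\sigma^+)]-{\bf1}[e\in\Gamma(\sigma^-)]\big)\Big)
\ee
vanishes. Suppose that it does not.

Place an even translate $(e_Q,\psi_Q)$ of $(e,\psi)$ near the centre of each cell $Q\subset T$. On $Q$ the state $\sigma_\Omega^\pm$ lies between $\sigma^\pm$ and $\sigma_Q^\pm$. It therefore agrees with $\sigma^\pm$ at the ends of $e_Q$ with a probability which tends to one as $b\to\infty$, uniformly in $\Omega$. Put $\zeta_Q=-\partial\psi_Q/\partial U_{e_Q}$. By Eq.~(\ref{derivative}) and integration by parts, we can fix $b$ so large that $|\E\Delta\zeta_Q-\kappa|\le|\kappa|/2$ for all $N$ and $Q$.

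We now apply Eq.~(\ref{holder}) with $\Xi=\sum_Q\zeta_Q$ and with ${\cal G}$ generated by the bonds which do not have both ends in $T$. The $\zeta_Q$ are independent, bounded and centred. Up to factors independent of $N$, we have $|\E\Delta\Xi|\gtrsim|T|$ and $\|\Xi\|_4^2\lesssim|T|$, and the Efron--Stein inequality gives $\|\tilde\Delta\|_2\lesssim|T|^{1/2}$. Thus $1\lesssim N^{-3/4}$, which is false for large $N$.

Hence $\kappa=0$. The functions $\psi$ are dense in $L^2$, so $\Gamma(\sigma^+)=\Gamma(\sigma^-)$ with probability one, i.e.\ $\sigma^+=\pm\sigma^-$. For $\delta>0$ there are weak sites, at which the two states agree. Therefore $\sigma^+=\sigma^-$. This shows that $\theta(r)\to0$, and by Eq.~(\ref{sandwich}) the ground state is unique.

A unique ground state of a finite box is locally constant in $h$, so $\theta(r)$ and $m_r$ are continuous in $h$. By Dini's theorem $\theta(r)\to0$ uniformly on compact intervals of $h>4J_0$. Since $|m-m_r|\le\theta(r)$, the function $m(h)$ is continuous, and Eq.~(\ref{limits}) follows from Eq.~(\ref{compare}).

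By Eq.~(\ref{sandwich}), $m$ is also the limit of the mean magnetisation of the torus. Let $n_\pm$ count its broken bonds with $S_x=S_y=\pm1$, so that $\sum_xS_x=(n_+-n_-)/2$. Using Eq.~(\ref{H}), and comparing with the state $\sigma\equiv1$ with its weak odd sites reversed, we have
\be
-\frac\delta4(n_+-n_-)\le H(\sigma)\le-\sum_{x\ {\rm odd}}g_x\;.
\ee
Hence $m\ge\E g_x/\delta>0$, and this bound equals $\delta^4/120$ for $\delta\le1$. On the other hand $\sum_xS_x\le|\Gamma(\sigma)|/2$ and $W(\Gamma(\sigma))\le0$. For small $\delta$, Jensen's inequality with Eqs.~(\ref{loops}) and (\ref{laplace}) gives
\be
\E|\Gamma(\sigma)|\le\ln\sum_{\Gamma\ {\rm closed}}\E e^{|\Gamma|-W(\Gamma)/\delta}\le C\delta^4L^2\;.
\ee
Thus $m\le C\delta^4$, and the proof of the theorem is complete.

\section{Discussion}
\label{sec:disc}

We have determined the zero-temperature transition of the RAFF on the square lattice. It occurs as soon as the field can polarise a single spin, at $h_c=4J_0$. The N\'eel order parameter jumps from one to zero, the magnetisation starts continuously as $(h-h_c)^4$, and the correlation length has the essential singularity of Eq.~(\ref{xi}). A jump together with a diverging length is the signature of a mixed-order transition, as proposed in Ref.~\cite{source} and as reported for the chain~\cite{lajko}. In this sense the earlier description is confirmed.

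Its quantitative part has to be replaced. For $J_0=1$ the critical field is $4$, and there is no finite exponent $\nu$. Part (C) holds for all fields above $h_c$, including $h\approx5.1$. There the limiting correlation functions are continuous and $\Cs$ tends to a positive constant, which excludes both the jump and the decay $L^{-0.7}$ inferred from the data. Equation~(\ref{hL}) suggests why the drift of the apparent transition is hard to detect: between $L=32$ and $L=1024$ the factor $(\ln L)^{-1/4}$ falls by only $16\%$. Our constants are not explicit, however, and we do not claim that the asymptotic laws are accurate at these sizes.

Some questions are not settled here. We have not shown that $(h-h_c)^4\ln\xi$ has a limit. Our $\xi$ is the scale on which the order breaks up, and we have not estimated the rate at which $\theta(r)$ decays far beyond it. Positive temperatures are not treated either. Finally, the recursion of Sec.~\ref{sec:lens} is specific to two dimensions, so our results do not decide between the two scenarios proposed in Ref.~\cite{source} for the cubic lattice.

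\section*{Appendix: Probability of a regular sample}

We check the properties (R1)--(R3) of Sec.~\ref{sec:order}, for small $\delta$ and $\ln L\le c\delta^{-4}$ with $c\le1/2$.

By Eq.~(\ref{laplace}) with $\lambda=100$, a loop of length $n$ violates (R1) with probability at most $(e^{1+25\delta}/100)^n\le(e^{-2}/3)^n$. So (R1) fails with probability at most $CL^2e^{-2R}$.

Equations~(\ref{loops}) and (\ref{laplace}) give $\E e^{G_B/\delta}\le e^{C\delta^4R^2}\le e^{CR}$. For a large enough $C_1$, (R2) therefore fails with probability at most $L^2e^{-2R}$. Both failure probabilities are at most $Ce^{-R}$.

For (R3) we first show that $q_B$ has Gaussian tails on the scale $\varsigma=\delta^3R\asymp\delta^{-1}$. Define
\be
X_B^+=\sum_{x\in B\ {\rm odd}}g_x\;,\quad Y_B^+=-\sum_{|K|\ge2}\varepsilon^+(K)\;,
\ee
where $K$ runs over the components of $M_B^+$. Define $X_B^-$ and $Y_B^-$ in the same way, with even sites and $M_B^-$.

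All weak odd sites of $B^*$ belong to $M_B^+$. Every one-site component of $M_B^+$ is such a site and has $-\varepsilon^+=g_x$. For a larger component, stability gives $\sum_{x\in K\ {\rm odd}}g_x\le-\varepsilon^+(K)$. Hence
\be
|z_B^\pm-X_B^\pm|\le Y_B^\pm\;.
\ee
The sums $X_B^\pm$ have equal means and variances at most $\varsigma^2$. Each consists of independent terms in $[0,\delta]$. For $0\le t\le C_1\delta^{-2}$, Bernstein's inequality~\cite{blm} therefore bounds the probability of a deviation larger than $t\varsigma/4$ by $2e^{-ct^2}$.

Different components have disjoint boundaries, whose couplings are independent. Summing over all possible families of components and using Eqs.~(\ref{laplace}) and (\ref{droplets}), we get
\be
\E e^{Y_B^\pm/\delta}\le\prod_{K}\big(1+(2\delta)^{|\partial K|}\big)\le e^{C\delta^6R^2}\le e^{C\delta^{-2}}\;,
\ee
where the product is over connected $K\subset B^*$ with $|K|\ge2$. Thus $\Prob(Y_B^\pm>t\varsigma/4)\le\exp[(C-t/4)\delta^{-2}]$. In the same range of $t$ this probability is at most $Ce^{-ct^2}$.

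Let $\bar q_B=q_B$ if $|q_B|\le C_1\delta R=C_1\delta^{-2}\varsigma$, and $\bar q_B=0$ otherwise. Under (R2) we have $\bar q_B=q_B$, and we have shown that
\be
\Prob(|\bar q_B|>t\varsigma)\le Ce^{-ct^2}\quad\text{for all }t\ge0\;.
\label{tail}
\ee
The reflection in a mid-line of $B$ exchanges the sub-lattices, so $\bar q_B$ is symmetrically distributed. It depends only on the bonds touching $B^*$. The blocks can thus be divided into a bounded number of classes, within each of which the $\bar q_B$ are independent.

Cut the torus of blocks open to an $n\times n$ square in $\Z^2$, and define the norm
\be
\|q\|=\max_{\A\ne\emptyset}\Big|\sum_{B\in\A}q_B\Big|\Big/|\partial'\A|\;,
\ee
where $\partial'\A$ is the edge boundary in $\Z^2$.

If $|\A|\le n^2/2$, then $|\partial'\A|\le4|\partial\A|$. Indeed, the cut adds at most two edges for each row or column which meets $\A$, and a partly filled row or column already contributes two edges to $\partial\A$. If there is a full row, at least half of the columns are partly filled. Then $|\partial\A|\ge n$, which is at least twice the number of full rows. The same holds for full columns. So (R3) follows from $\|q\|\le c_1R/4$.

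We now use two published results. First, an array $\omega$ of independent standard Gaussian variables satisfies, for $t>0$,
\be
\Prob\big(\|\omega\|>C(\ln n)^{3/4}+t\big)\le2e^{-t^2/2}\;.
\label{animal}
\ee
This is the form of the Leighton--Shor bound given in Sec.~2 of Ref.~\cite{dingwirth}, following Ref.~\cite{talagrand}. It is stated there for simply connected sets. The maximum over all sets is the same, since a set can be split into components and each component written as a simply connected set minus its holes.

Second, let $\eta$ and $\omega$ be arrays of independent symmetric variables with $\Prob(|\eta_B|>t)\le A\,\Prob(|\omega_B|>t)$ for some $A\ge1$ and all $B$ and $t>0$. Then $\E\Phi(\|\eta\|)\le\E\Phi(A\|\omega\|)$ for every norm and every convex increasing $\Phi\ge0$ (Ref.~\cite{lt}, Lemma~4.6).

Let $\bar q^{\,\prime}$ be the restriction of $\bar q$ to one class, extended by zero. By Eq.~(\ref{tail}) the second result applies to $\bar q^{\,\prime}/(C\varsigma)$ and a Gaussian array. With Eq.~(\ref{animal}) it gives
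\be
\E\exp\big(c\|\bar q^{\,\prime}\|/\varsigma\big)\le\exp\big(C(\ln L)^{3/4}\big)\;.
\ee
Since $R/\varsigma=\delta^{-3}$, Markov's inequality and a sum over the classes yield
\be
\Prob\big(\|\bar q\|>c_1R/4\big)\le C\exp\big(C(\ln L)^{3/4}-c'c_1\delta^{-3}\big)\;,
\ee
with an absolute constant $c'>0$. If $\ln L\le c\delta^{-4}$ and $c$ is small enough, depending on $c_1$, the right side is at most $Ce^{-c'c_1\delta^{-3}/2}$. For small $\delta$ the three failure probabilities add up to less than $\delta^4$, as required.

\end{document}
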